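# The complexity of topological Tutte polynomials: a complete dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of evaluating the Krushkal, Bollobás–Riordan and Las Vergnas polynomials at every algebraic point, both for all ribbon graphs and for orientable ones. We also classify every point of the topological transition polynomial, and hence of the Penrose polynomial. Each evaluation is #P-hard unless it lies on a short explicit list, in which case it is computable in polynomial time. This extends the theorem of Jaeger, Vertigan and Welsh to graphs in surfaces.

## 1. Introduction

Brylawski's tensor product formula is the main tool in the Jaeger–Vertigan–Welsh classification of the hard points of the Tutte polynomial. Citing this application as motivation, Moffatt and Thompson [MT] extended the formula to the Bollobás–Riordan and Krushkal polynomials. We prove the corresponding classification.

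Parameters are fixed algebraic numbers, reductions are polynomial-time Turing reductions, and $0^0=1$. *Easy* means computable in polynomial time, and *hard* means #P-hard. All the polynomials are multiplicative over components, so we take input graphs to be connected.

### 1.1 The polynomials

Let $G=(V,E)$ be a ribbon graph, viewed as cellularly embedded in a closed surface of Euler genus $\gamma$. For $A\subseteq E$, colour the vertices and the edges of $A$ black, and the rest of the surface white. Let $k,k^*$ be the numbers of black and white components, and let $s,s^*$ be the Euler genera of the black and white parts. Let $f$ be the number of curves separating the colours.

Put $\ell=f-k-k^*+1\ge0$, so that $s+s^*+2\ell=\gamma$. Define
$$\mathcal K(G;x,y,\alpha,\beta,c)=\sum_{A\subseteq E}x^{k-1}y^{k^*-1}\alpha^{s}\beta^{s^*}c^{\ell}.\tag{1}$$
**Throughout, $a=\alpha^2$ and $b=\beta^2$.** This is a homogenised Krushkal polynomial. The Krushkal [K, Bu], Bollobás–Riordan [BR] and Las Vergnas [LV1] polynomials are the following specialisations (see also [A]):
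$$\begin{aligned}K(G;x,y,a,b)&=\mathcal K(G;x,y,\alpha,\beta,1),\\ R(G;x+1,y,z)&=\mathcal K(G;x,y,yz,1,y),\\ L(G;x+1,y+1,z)&=\mathcal K(G;x,y,1,z,z).\end{aligned}$$
Write $S(G;x,y)=T(G;x+1,y+1)$ for the shifted Tutte polynomial. For plane $G$ we have $\mathcal K=S$.

Geometric duality exchanges $x\leftrightarrow y$ and $\alpha\leftrightarrow\beta$. Replacing $(\alpha,\beta,c)$ by $(\mu\alpha,\mu\beta,\mu^2c)$ multiplies $\mathcal K$ by $\mu^\gamma$.

When $\alpha\beta c\ne0$, put
$$p=xa/c,\qquad q=yb/c,\qquad t=c/(\alpha\beta),\qquad v=\alpha/\beta .$$
Then $x=pt/v$ and $y=qtv$. If $\chi,\chi^*$ are the Euler characteristics of the black and white parts, the summand of (1) equals
$$p^{k-1}q^{k^*-1}t^{f-1}\alpha^{1-\chi}\beta^{1-\chi^*}.\tag{2}$$
So, up to an explicit nonzero factor, $\mathcal K$ equals
$$\sum_A v^{|A|}p^{k-1}q^{k^*-1}t^{f}.\tag{3}$$

Next let $\Gamma$ be a 4-regular graph in which the three *transitions* (pairings of half-edges) at each vertex are numbered $1,2,3$. A *state* chooses a transition at each vertex, and so splits $\Gamma$ into circuits. The transition polynomial [J] is
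$$Q(\Gamma;u,v,w;t)=\sum_{\text{states}}u^{n_1}v^{n_2}w^{n_3}t^{\#\text{circuits}},$$
where $n_i$ counts the vertices using transition $i$.

These inputs are exactly the medial graphs of ribbon graphs, with the three transitions corresponding to deletion, contraction and Penrose-contraction. So $Q$ is the topological transition polynomial of [EM].

### 1.2 Previous results

Let $\omega=e^{2\pi i/3}$. Define two sets of points $(x,y)$.

* $\mathcal V$ consists of the hyperbolas $xy=1$ and $xy=2$, and the points with $(x+1,y+1)\in\{(1,1),(-1,-1),(\omega,\omega^2),(\omega^2,\omega)\}$.
* $\mathcal J\subset\mathcal V$ consists of $xy=1$, the same four points, and the points with $(x+1,y+1)\in\{(0,-1),(-1,0),(i,-i),(-i,i)\}$.

On $\mathcal V$ we have $xy\in\{0,1,2,3,4\}$. The value $0$ occurs only at $(0,0)$, and $4$ only at $(-2,-2)$. Also, $x=-1$ forces $y\in\{-1,-2\}$.

We use the following theorems.

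* **Jaeger–Vertigan–Welsh [JVW].** On graphs, $S(\cdot\,;x,y)$ is easy on $\mathcal J$ and hard elsewhere.
* **Vertigan [Ve].** On plane graphs, it is easy on $\mathcal V$ and hard elsewhere.
* **Quasi-trees.** Counting the sets $A$ with $f=1$ is easy for orientable ribbon graphs (Merino–Moffatt–Noble [MMN]; see [W, Theorem C]). It is hard for general ribbon graphs (Whistler [W, Theorem A]).
* **Cai–Fu–Xia [CFX].** The six-vertex model on 4-regular graphs is hard when all six weights are nonzero.
* **Valiant [Va].** Counting perfect matchings of bipartite graphs is hard.

Vertigan's theorem makes $\mathcal K$ hard when $(x,y)\notin\mathcal V$. It has been applied in the same way to circuit partition and interlace polynomials [MR, BH]. It gives no hardness over $\mathcal V$, a region that contains two whole hypersurfaces and every easy point.

Las Vergnas [LV2] determined the easy points of his polynomial for matroid perspectives, including $(-1,-1,-1)$ for binary perspectives. Hardness for that larger class of inputs does not imply hardness for embedded graphs. To my knowledge, no complete classification was known for $K$, $R$ or $Q$, or for $L$ on embedded graphs.

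### 1.3 New results

**Theorem 1.** *Evaluating $\mathcal K$ is easy on all ribbon graphs in these cases:*

* (E1) *$\alpha\beta c\neq0$, $t=1$, $1\in\{p,q\}$ and $(x,y)\in\mathcal J$;*
* (E2) *$\alpha\beta c\ne0$, $x=y=-2$ and $(p,q,t)\in\{(1,1,2),(1,1,-2),(2,2,1)\}$;*
* (E3) *$x=y=c=0$ and $\alpha\beta=0$;*
* (E4) *$\alpha=\beta=c=0$ and $(x,y)\in\mathcal V$.*

*It is easy on orientable ribbon graphs, but hard in general, in these cases:*

* (O1) *$\alpha\beta c\ne0$, $t=-1$, and $(x,y,-\alpha,\beta,c)$ satisfies* (E1) *or* (E2);
* (O2) *$x=y=c=0$ and $\alpha\beta\ne0$.*

*At every other point it is hard, even on orientable ribbon graphs.*

Substituting the three specialisations gives the following.

**Corollary.**

1. *$R(G;x+1,y,z)$ is easy if $z=1$ and $(x,y)\in\mathcal J$, or $x=y=0$, or $(x,y,z)=(-2,-2,\pm\frac12)$. Otherwise it is hard. For orientable inputs, replace $z=1$ by $z=\pm1$.*
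2. *On orientable inputs, $K(G;x,y,a,b)$ is easy if $(x,y)\in\mathcal J\setminus\{(0,0)\}$ and $(a,b)\in\{(y,1/y),(1/x,x)\}$, or if $x=y=-2$ and $a=b\in\{-1,-\frac12\}$. Otherwise it is hard. For general inputs, remove the points with $\alpha\beta=-1$ from the easy list.*
3. *$L(G;x+1,y+1,z)$ is easy if $(x,y)\in\mathcal J$ and either $z=x$ or $yz=1$. It is also easy at $(x,y,z)=(-2,-2,-1)$. Otherwise it is hard, even on orientable inputs.*

For example, on the hyperbola $xy=1$, where the Tutte polynomial is trivial, $R$ is hard for every $z\ne1$.

**Theorem 2.** *Evaluating $Q(\cdot\,;u,v,w;t)$ is easy in the following cases, and hard otherwise:*

* *$t\in\{0,1\}$, or at most one of $u,v,w$ is nonzero;*
* *$t=-2$ and two of $u,v,w$ are equal;*
* *$t=2$ and, up to order and scaling, $(u,v,w)=(1,z,-1)$ with $z\in\{0,\pm1,\pm i\}$.*

Thus the Penrose polynomial of ribbon graphs, which has weights $(0,1,-1)$, is hard unless $t\in\{0,1,2\}$. The circuit partition polynomial of 4-regular graphs, which has weights $(1,1,1)$, is hard unless $t\in\{0,1,-2\}$.

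The algorithms are known or elementary. The new content is that these lists are complete.

Two obstacles go beyond tensor products with paths and parallel edges. First, at loop weights $\pm\sqrt2$ and $-1$, the plane instances of (3) with $p=q=1$ are easy for every $v$. We handle these weights by a global reduction that lowers the loop weight by one (Lemma 4). Second, at $x=-1$ or $y=-1$, series or parallel composition is singular. There we use gadgets of genus one and two (Lemma 8).

## 2. Gadgets and interpolation

We treat both polynomials as problems of the following form. An instance has *sites*, each labelled by a vector, called a *signature*, from a fixed finite-dimensional space. The value of the instance is multilinear in the labels. In the original problem all sites have the same label.

Starting with that label, we enlarge a finite set of *available* signatures. We maintain the property that instances with available labels can be evaluated in polynomial time using an oracle for the original problem. We may add scalar multiples. We may also add the signature of a fixed *gadget*, meaning a piece with available labels that can be substituted for a site.

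The next lemma is a convenient form of the standard interpolation method (compare [JVW, CFX]). Suppose a two-site gadget realises a bilinear product with identity $\mathbf 1$. Let $\overline{\langle g\rangle}$ be the Zariski closure of $\{\mu g^n:\mu\in\mathbb C,\ n\ge1\}$.

**Lemma 3.** *If $g$ is available, any algebraic point $h\in\overline{\langle g\rangle}$ can be made available. If multiplication by $g$ is invertible, then $\overline{\langle g\rangle}$ contains $g^n$ for all $n\in\mathbb Z$, and in particular contains $\mathbf 1$.*

*Proof.* Consider an instance with $m$ sites labelled $h$. Its value is a linear function of the vector $\nu(h)$ of degree-$m$ monomials in the coordinates of $h$. This vector has length $N=m^{O(1)}$.

There is a linear map $M$ with $\nu(g^{n+1})=M\nu(g^n)$. Hence the span $W$ of all $\nu(g^n)$, $n\geq 1$, is already spanned by those with $n\le N$. Every linear form vanishing on $W$ vanishes at $\nu(h)$, so $\nu(h)\in W$. Solve $\nu(h)=\sum_{n\le N}\lambda_n\nu(g^n)$, and evaluate the $N$ instances in which $h$ is replaced by $g^n$. All numbers lie in a fixed number field and have polynomial size.

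If multiplication by $g$ is invertible, so is $M$. Then $MW=W$, so $\nu(g^n)\in W$ for every integer $n$ and every degree $m$. ∎

Suppose the product is coordinatewise in some basis. Applying the lemma within the support of $g$ gives two rules.

* **(I1)** The indicator vectors of the following sets can be made available: the support of $g$, its coordinates of largest modulus, and its nonzero coordinates of smallest modulus. Each is a subsequential limit of rescaled integer powers of $g$.
* **(I2)** In dimension two, if the coordinates of $g$ are nonzero and have different moduli, every signature can be made available.

From now on, "available" includes "can be made available".

## 3. The transition polynomial

Here the sites are the vertices of $\Gamma$, and signatures are triples $(u,v,w)$. The numbering of transitions is part of the input, so the entries of an available signature may be permuted.

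For the ribbon graph $G$ corresponding to $\Gamma$, we have $Q(\Gamma;1,v,0;t)=\sum_Av^{|A|}t^{f}$. If $G$ is plane and $v\neq0$, Euler's formula gives
$$Q(\Gamma;1,v,0;t)=t\,v^{|V|-1}S(G;t/v,tv).\tag{4}$$

In the *directed model*, $\Gamma$ is a 2-in 2-out digraph, transitions 1 and 2 are the ones respecting directions, and $w=0$. Directed instances correspond to orientable ribbon graphs, and so include all plane instances.

Place two vertices side by side, and join the two right half-edges of the first to the two left half-edges of the second. Order the transitions as straight, turn-back, cross. This gadget realises the product
$$(u,v,w)(u',v',w')=\big(uu'+ww',\ v(u'+w')+v'(u+w)+tvv',\ uw'+wu'\big).$$
For $t\ne0$ it is coordinatewise in the coordinates
$$[\,u+w,\ u-w,\ u+w+tv\,],\tag{5}$$
which we always write in square brackets.

In the directed model, the two joining edges can have opposite or equal directions. This gives two products on signatures $(u,v,0)$. They are coordinatewise in $[u,\,u+tv]$ and $[u+v,\,u-v]$, respectively.

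### 3.1 Lowering the loop weight

**Lemma 4.** *Let $t=\pm\sqrt2$ in the directed model, or $t=-1$ in the undirected model. If $(1,1,0)$ and $(1,-1,0)$ are available, the problem is hard.*

*Proof.* We compute $Q(\Gamma;1,-1,0;t-1)$ for a directed instance $\Gamma$ with $m$ edges. This is hard by (4), since $(1-t,1-t)\notin\mathcal V$.

Label the vertices of $\Gamma$ by $(1,-1,0)$. Subdivide each edge $e$ by a new vertex with two further half-edges $\mathrm{in}_e$ and $\mathrm{out}_e$. Give the new vertex two transitions:

* *pass*, of weight $1$, which follows $e$ and joins $\mathrm{in}_e$ to $\mathrm{out}_e$;
* *divert*, of weight $-1$, which joins the first half of $e$ to $\mathrm{out}_e$, and $\mathrm{in}_e$ to the second half.

For a permutation $\pi\in\mathfrak S_N$, close up the $2m$ free half-edges to form an instance $\Gamma_\pi$. In the directed model, take $N=m$ and join $\mathrm{out}_e$ to $\mathrm{in}_{\pi(e)}$. In the undirected model, take $N=2m$, permute the free half-edges by $\pi$, and join them in fixed pairs.

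We claim that
$$\sum_\pi Q(\Gamma_\pi;t)=\kappa\,Q(\Gamma;1,-1,0;t-1),\tag{6}$$
where
$$\kappa=\prod_{j=0}^{m-1}(t+j)\quad\text{(directed)},\qquad \kappa=2^mm!\prod_{j=0}^{m-1}(t+2j)\quad\text{(undirected)}.$$

Fix a state of $\Gamma$ and a set of diverted edges. The circuits with no diverted edge stay closed. Everything else forms $m$ paths pairing the free half-edges. Summing over $\pi$ the weight of the circuits formed from these paths gives $\kappa$, whatever the pairing. This is the classical cycle enumerator of permutations or perfect matchings, also used in [MR].

Now sum over the diverted sets. Each circuit $O$ of the state contributes
$$t+\sum_{\emptyset\ne B\subseteq E(O)}(-1)^{|B|}=t-1.$$
This proves (6). For our values of $t$, we have $\kappa\ne0$.

It remains to compute the left side of (6). A vertex labelled $\frac12(1,1,0)$ acts as a fair random switch on two wires. A *sweep* applies such switches to wires $(1,2),(2,3),\dots,(N-1,N)$. On $\mathbb R[\mathfrak S_N]$ it acts as $P_{N-1}\cdots P_1$, where $P_j=(1+\tau_j)/2$ is an orthogonal projection and $\tau_j=(j\ \ j{+}1)$.

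Let $h_0$ be a unit vector orthogonal to the constants. Put $h_j=P_jh_{j-1}$ and
$$\varepsilon=1-\|h_{N-1}\|^2=\sum_j\|h_j-h_{j-1}\|^2 .$$
Then $\|h_0-h_j\|\le\sqrt{N\varepsilon}$. Since $\tau_jh_j=h_j$, we get $\|h_0-\tau_jh_0\|\le2\sqrt{N\varepsilon}$. Every $\pi$ is a product of at most $N^2/2$ of the $\tau_j$, so $\|h_0-\pi h_0\|\le N^2\sqrt{N\varepsilon}$. The average of $\pi h_0$ over $\pi$ is zero, so $\varepsilon\ge N^{-5}$.

After $r$ sweeps, the distribution of the permutation is therefore within $(1-N^{-5})^{r/2}$ of uniform in the Euclidean norm. Use $r$ sweeps in place of $\pi$. The value of this instance is the corresponding average of $Q(\Gamma_\pi;t)$.

Each $Q(\Gamma_\pi;t)$ has the form $n+n'\sqrt2$, with integers $n,n'$ of absolute value at most $2^{O(m)}$. For a suitable $r=O(N^7)$, both rational coordinates of $N!$ times the average are within $1/3$ of those of the left side of (6). Rounding recovers that side exactly. ∎

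**Proposition 5.** *Let $v\ne0$, $t\notin\{0,1\}$ and $(t,v)\notin\{(2,-1),(-2,1)\}$. Then $Q(\cdot\,;1,v,0;t)$ is hard. If $t\ne-1$, it is hard in the directed model.*

*Proof.* If $t^2\notin\{1,2,3\}$, apply (4) and Vertigan's theorem.

Suppose $t^2\in\{2,3\}$, or $t=-1$ and $v\ne1$. If $v$ is purely imaginary or equals $\pm1$, then (I2) applies to $[1,1+tv]$. Otherwise it applies to $[1+v,1-v]$. So every $(u',v',0)$ is available. For $t^2=3$, use (4) with $(1,1,0)$, noting that $(t,t)\notin\mathcal V$. In the other cases use Lemma 4.

Finally, let $t=-1$ and $v=1$. Then $(1,1,0)(1,0,1)=(1,2,1)$ is available, and hence so is $(2,1,1)=[3,1,2]$. Rule (I1) gives $[0,1,0]=\frac12(1,0,-1)$, which is the case $v=-1$. ∎

### 3.2 Proof of Theorem 2

The first listed case is trivial, so assume $t\notin\{0,1\}$ and that at least two weights are nonzero.

**The case $t=-2$.** Fix the transitions at all vertices but one. The three choices at the last vertex give $j+1$, $j$ and $j$ circuits in some order, for some $j$. Hence
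$$\text{at }t=-2,\text{ any instance with a vertex labelled }(1,1,1)\text{ has value }0.\tag{7}$$
This is Penrose's binor identity. It lets us subtract a common constant from $u,v,w$. If two weights are equal, we reach a trivial case. Otherwise Proposition 5 applies to $(u-w,v-w,0)$.

**The case $t=2$.** Account for the factor $2$ by directing each circuit in both ways. Then $Q$ is a sum over Eulerian orientations. It is the six-vertex model with weights $u+v$, $v+w$ and $u+w$, each occurring twice. By [CFX] it is hard unless one of these vanishes. So assume the signature is $(1,z,-1)$.

An orientation of nonzero weight now consists of a direction for each circuit of the all-2 state. A vertex has weight $z+1$ or $z-1$, and reversing one of its two strands exchanges these weights. This is an Ising model with one spin per circuit. Each interaction has (agree, disagree) weights $(z+1,z-1)$ or $(z-1,z+1)$. Every connected graph with an edge occurs, with all interactions of the first kind, for a suitable numbered $\Gamma$.

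For $z=\pm1$ the interactions are linear equations over $\mathbb F_2$, so the problem is easy. Otherwise, interactions of the first kind give $S$ at the point $(z-1,\,2/(z-1))$, up to a nonzero factor. This point lies in $\mathcal J$ exactly when $z\in\{0,\pm i\}$, so all other values are hard.

For $z\in\{0,\pm i\}$, the ratio $(z+1)/(z-1)$ is a fourth root of unity. An interaction of the second kind is then proportional to three parallel interactions of the first kind, so the problem is easy by [JVW].

**The case $t\notin\{0,1,\pm2\}$.** By Proposition 5, we may assume that no signature with exactly two nonzero entries is available. In the coordinates (5), this forbids
$$[0,1,0],\qquad [1,\pm1,\eta]\ \ (\eta\ne1),\qquad [1,\xi,1]\ \ (\xi\ne\pm1).\tag{8}$$

*Claim. If $[g_1,g_2,g_3]$ is available, with $g_1\ne0$ and $|g_1|\ne|g_2|$, then $[1,0,0]$ is available.*

By (8), the indicators of largest and of smallest nonzero modulus both lie in $\{[1,0,0],[0,0,1],[0,1,1]\}$. They are either disjoint or both equal to the indicator of the support. In either case one of them is $[1,0,0]$, proving the claim.

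Since $uvw\neq0$, we can order the weights so that $u/w$ is not purely imaginary. If $u+w\ne0$, the claim applies. If $u+w=0$, then (I1) gives $[0,1,1]$, a multiple of $(t,2,-t)$. Permuting gives
$$(t,-t,2)=[\,t+2,\ t-2,\ -(t-2)(t+1)\,].$$
If $t$ were purely imaginary, (I1) would give the forbidden $[1,1,0]$. So $|t+2|\ne|t-2|$, and the claim applies again.

Thus $[1,0,0]$, a multiple of $(t,-2,t)$, is available. So is
$$(t,t,-2)=(t-2)\,[\,1,\ \xi_0,\ (t-1)\xi_0\,],\qquad \xi_0=\frac{t+2}{t-2}.$$
As before, $t$ is not purely imaginary, so $|\xi_0|\ne1$.

Let $H\le(\mathbb C^*)^2$ be the Zariski closure of the group generated by $(\xi_0,(t-1)\xi_0)$. By Lemma 3, $[1,\xi,\eta]$ is available for every algebraic $(\xi,\eta)\in H$. The projection of $H$ to the first factor is onto, and it is injective by (8). Hence $H=\{(\xi,\xi^n)\}$ for some integer $n$.

By (8), $n$ is even, and $\xi^n=1$ forces $\xi=\pm1$. So $n=\pm2$. If $n=-2$, rescaling and letting $\xi\to\infty$ gives the forbidden $[0,1,0]$. Therefore $n=2$. This says $t-1=\xi_0$, so $t=4$ and $(2,2,-1)$ is available.

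Let $T_1,T_2,T_3$ denote the three transitions. Modulo $T_1+T_2+T_3$ in each tensor factor,
$$(T_1-T_2)\otimes(T_1-T_2)\equiv2\,T_1\otimes T_1+2\,T_2\otimes T_2-T_3\otimes T_3 .$$
Apply this at every vertex to two copies of $\Gamma$ with loop weight $-2$. By (7),
$$Q(\Gamma;2,2,-1;4)=Q(\Gamma;1,-1,0;-2)^2 .$$
For plane $G$ the right side is $4S(G;2,2)^2$. Since $S(G;2,2)>0$ and $(2,2)\notin\mathcal V$, this is hard. ∎

## 4. Gadgets for ribbon graphs

We now turn to $\mathcal K$, where the sites are edges. The five-dimensional space of signatures below is that of Moffatt and Thompson [MT]. We normalise it so that it remains valid when parameters vanish.

### 4.1 Tiles

An edge is a square whose left and right sides lie on vertices (black), and whose top and bottom lie on faces (white). A *tile* is a compact connected surface bounded by such a square and coloured to match its sides. The colours are separated by disjoint closed curves and two arcs ending at the corners.

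Replacing every edge by a tile gives a two-coloured closed surface. Its *weight* is the monomial in (1). There are five *basic tiles*:

| Tile | Description | $(\chi,\chi^*)$ |
|---|---|---|
| $D$ | disc with a white band from top to bottom | $(2,1)$ |
| $C$ | disc with a black band from left to right | $(1,2)$ |
| $D'$ | $D$ with a black tube joining its black regions | $(0,1)$ |
| $C'$ | $C$ with a white tube joining its white regions | $(1,0)$ |
| $X$ | Möbius band whose two arcs join opposite corners | $(1,1)$ |

A signature is a formal sum $g=g_1D+g_2C+g_3D'+g_4C'+g_5X$. The value of a labelled ribbon graph is defined by multilinearity. Labelling all edges by $U=D+C$ gives $\mathcal K$. Duality exchanges $D\leftrightarrow C$ and $D'\leftrightarrow C'$, and fixes $X$.

The *type* of a tile records how its arcs pair the corners, and which opposite sides are connected within their colour. The pairing of $D$ forces the white sides to be connected, that of $C$ forces the black sides to be connected, and that of $X$ forces both. So every tile has the type of exactly one basic tile.

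**Lemma 6.** *Suppose a tile has $f_0$ closed curves, and has $k_0$ black and $k_0^*$ white regions missing its boundary. Suppose its $(\chi,\chi^*)$ exceeds that of the basic tile $B$ of its type by $(\delta,\delta^*)$. Then it acts in every instance as*
$$t^{f_0}p^{k_0}q^{k_0^*}\alpha^{-\delta}\beta^{-\delta^*}B .$$

*Proof.* The type determines how the curves and regions meeting the boundary are joined up, and Euler characteristic is additive. Now apply (2). ∎

In every use below, this factor is an ordinary monomial in $x,y,\alpha,\beta,c$. The resulting identities are therefore polynomial identities, and they hold at all parameter values.

### 4.2 Series, parallel and toroidal gadgets

Let $H$ be a ribbon graph with a distinguished edge $e_0$ that has two distinct ends and two distinct incident faces. Cut $e_0$ out of the surface of $H$, and glue what remains in place of an edge of $G$. Each vertex or face of $G$ acquires distinct discs along arcs, so it remains a disc.

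The result is again cellularly embedded, and it is orientable if $G$ and $H$ are. Thus $H$ is a gadget. Its signature is given by Lemma 6 and does not depend on the choice of gluing.

Two plane parallel edges give the *parallel product* $gh$. It is commutative and has identity $D$. It adds the pairs $(\chi,\chi^*)$ and subtracts $(2,1)$. Lemma 6 gives
$$\begin{gathered}CC=yC,\qquad CC'=cC,\qquad C'C'=cC',\\ XC=\alpha C,\qquad XC'=\alpha C',\qquad XX=D',\\ D'B=aB\quad\text{for }B\in\{C,C',D',X\}.\end{gathered}$$
In the basis order $D,\{X,D'\},C',C$, multiplication by $g$ is block triangular. Its eigenvalues are
$$g_1,\quad g_1+ag_3\pm\alpha g_5,\quad g_1+ag_3+\alpha g_5+cg_4,\quad g_1+ag_3+\alpha g_5+cg_4+yg_2.\tag{9}$$
Dually, the *series product* $g*h$ has identity $C$, and its eigenvalues are
$$g_2,\quad g_2+bg_4\pm\beta g_5,\quad g_2+bg_4+\beta g_5+cg_3,\quad g_2+bg_4+\beta g_5+cg_3+xg_1.\tag{10}$$
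When $g_5=0$ we list the repeated eigenvalue once.

Call $g$ a *parallel unit* if all numbers in (9) are nonzero, and a *series unit* if all numbers in (10) are nonzero. By Lemma 3, **an available parallel unit makes $D$ available, and an available series unit makes $C$ available.**

If $e_0$ has distinct ends but only one incident face, call $H$ a *half-gadget*. An ordinary edge in parallel with one or more half-gadgets is a gadget. Indeed, the affected faces form a chain of discs glued along arcs, and the ordinary edge separates the top face from the bottom one. In particular, once $D$ is available, so are the signatures of half-gadgets.

Let $H_n$ be the orientable ribbon graph with two vertices joined by $n$ edges, in the same cyclic order at both vertices. It has one face for odd $n$ and two for even $n$. Every edge of $H_4$ meets both faces. So $H_3$ is a half-gadget and $H_4$ is a gadget.

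For $n\in\{3,4\}$, put $C$ on $j$ of the edges other than $e_0$, and $D$ on the rest. The resulting tile has $(\chi,\chi^*)=(2-j,\,j-1)$. Filling $e_0$ with $D$ or $C$ gives black part $H_j$ or $H_{j+1}$. It follows that the tile has no closed curves, and that its arcs are paired as in $D$ for even $j$ and as in $C$ for odd $j$. Its black sides are connected unless $j=0$, and its white sides are connected unless $j=3$.

By Lemma 6, the tiles for $j=0,1,2,3$ act as $bD$, $C'$, $D'$ and $aC$. We obtain:

* the gadget $\Delta=bD+aC+3D'+3C'$, from $H_4$ with labels $U,U,U$;
* the half-gadget $\Theta=bD+D'+2C'$, from $H_3$ with labels $U,U$;
* the half-gadgets $\Phi=bD+C'$, $C'$ and $D'$, from $H_3$ with labels $(U,D)$, $(C,D)$ and $(C,C)$, respectively.

Similarly, the digon with one twisted edge is a non-orientable half-gadget. With label $U$ its signature is $\beta D+X$.

### 4.3 Three substitutions

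**Lemma 7.** *Label every edge of $G$ with the same signature.*

* (a) *If $c\ne0$, the signature $U*D'=cD+D'$ gives $\beta^\gamma c^{|E|}S(G;x,a/c)$.*
* (b) *If $b\ne0$, the signature $\Phi$ gives $b^{|E|}\mathcal K(G;x,c/b,\alpha,\beta,c)$.*
* (c) *If $ab\ne0$, the signature $\Phi D'=bD'+aC'$ gives $(ab)^{|E|}\mathcal K(G;c/a,c/b,\alpha,\beta,c)$.*

*Proof.* (a) Put $D'$ on $A$ and $D$ elsewhere. The white part is the original surface minus its vertices, so $k^*=1$, $s^*=\gamma$ and $f=|V|$. The black part has $k=k(A)$ components and Euler genus $2n$, where $n=|A|-|V|+k$. The contribution of $A$ is
$$c^{|E|-|A|}x^{k-1}a^{n}\beta^\gamma c^{|V|-k}=\beta^\gamma c^{|E|}x^{k-1}(a/c)^n.$$

(b) Put $C'$ on $A$ and $D$ elsewhere. Every edge now connects its two faces, so $k^*=1$. Compared with the ordinary colouring for $A$, the value of $\chi^*$ drops by $2|A|$, while $k$, $f$ and $\chi$ are unchanged. By (2), the contribution is $b^{|E|}$ times the ordinary weight with $q=1$, that is, with $y=c/b$. The identity extends by continuity to all parameters with $b\neq0$.

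(c) Apply the same argument to both colours. ∎

All three signatures are available once $D$ and $C$ are. The signature in (b) needs only $D$.

## 5. Forcing deletion and contraction

**Lemma 8.** *Let $(x,y)\in\mathcal V$ and $(a,b,c)\ne(0,0,0)$. Then orientable gadgets make both $D$ and $C$ available, unless, up to duality, $(x,y;\,a:b:c)$ is one of*
$$\mathrm{P1}=(-1,-1;\,1:1:-1),\quad \mathrm{P2}=(-1,-2;\,1:1:-1),\quad \mathrm{P3}=(-1,-2;\,4:1:-2).$$

*Proof.* The signature $U$ is a parallel unit if $y\ne-1$, and a series unit if $x\ne-1$. So by duality we may assume $x=-1$, and then $y\in\{-1,-2\}$.

Put $\sigma=a+b+2c$. The multiplication table and (10) give:

| $g$ | $(g_1,g_2,g_3,g_4)$ | Series eigenvalues |
|---|---|---|
| $\Delta$ | $(b,a,3,3)$ | $a,\ a+3b,\ a+3b+3c,\ a+2b+3c$ |
| $U\Theta$ | $(b,\sigma,1,2)$ | $\sigma,\ a+3b+2c,\ a+3b+3c,\ a+2b+3c$ |
| $U\Phi$ | $(b,b+c,0,1)$ | $b+c,\ 2b+c,\ 2b+c,\ b+c$ |

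We also have $U\Theta\Theta=(b^2,\ \sigma^2,\ a+2b,\ 4(a+b+c))$. The signatures $\Delta$, $U\Theta$ and $U\Theta\Theta$ are always available. All eigenvalues are homogeneous in $(a,b,c)$, so we may rescale this triple.

*Step 1: if $y=-1$ and the point is not P1, then $D$ or $C$ is available.*

Let $\Lambda=(a+3b+3c)(a+2b+3c)$, and obtain $\Lambda^*$ by exchanging $a$ and $b$.

Suppose $\Lambda\ne0$. Then $\Delta$ or $U\Theta$ is a series unit unless $a(a+3b)=\sigma(a+3b+2c)=0$. This leaves four points, and at each of them $\Delta$ is a parallel unit:

| $(a,b,c)$ | Parallel eigenvalues of $\Delta$ |
|---|---|
| $(0,2,-1)$ | $2,2,-1,-1$ |
| $(0,2,-3)$ | $2,2,-7,-7$ |
| $(-3,1,1)$ | $1,-8,-5,-2$ |
| $(-3,1,0)$ | $1,-8,-8,-5$ |

The case $\Lambda^*\ne0$ is dual.

If $\Lambda=\Lambda^*=0$, then up to scaling and duality $(a,b,c)$ is $(1,1,-1)$, $(3,3,-4)$ or $(6,3,-5)$. The first is P1. At the other two, $U\Theta\Theta$ has series eigenvalues $4,28,-8,-17$ and $1,49,-11,-20$, respectively. This proves Step 1.

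If $y=-2$, then $D$ is available. If $y=-1$, Step 1 and duality let us assume the same. Hence $\Phi$ is available.

*Step 2: outside P1–P3, a series unit is available.*

The signature $U\Phi$ works unless $c=-b$ or $c=-2b$. If $b=c=0$, then $\Delta$ works. So assume $b=1$ and $c\in\{-1,-2\}$.

Let $c=-1$. The series eigenvalues of $\Delta$ are $a,a+3,a,a-1$, and those of $U\Theta$ are $a-1,a+1,a,a-1$. One of the two works unless $a\in\{0,1\}$.

* If $a=0$, then $U\Theta\Theta$ has series eigenvalues $1,1,-1,-2$.
* If $a=1$, the point is P1 or P2.

Let $c=-2$. The two lists are now $a,a+3,a-3,a-4$ and $a-3,a-1,a-3,a-4$. One of the two works unless $a\in\{3,4\}$.

* If $a=3$, then $\Delta\Phi=(1,-3,3,7)$ has series eigenvalues $-3,4,-2,-3$.
* If $a=4$ and $y=-1$, then $U\Delta=(1,7,3,3)$ has series eigenvalues $7,10,4,3$.
* If $a=4$ and $y=-2$, the point is P3. ∎

One point needs a separate reduction.

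**Lemma 9.** *If $x=y=\alpha=\beta=0$ and $c\ne0$, then $\mathcal K$ is hard on orientable ribbon graphs.*

*Proof.* A two-coloured surface has weight $c^{\gamma/2}$ if both colours are connected and have genus zero. Otherwise it has weight zero. Since $U^n=D+nC$, Lemma 3 makes every combination of $D$ and $C$ available.

We can attach a white tube between distinct faces by adding an edge labelled $D$ between a corner of each. If the faces coincide, we first split the face with a contractible loop labelled $D$. Dually, we can attach black tubes between vertices. We attach all tubes so that the surface stays orientable.

Take a bipartite graph with parts $I,J$ of size $n$ and no isolated vertices. Start with a sphere carrying one vertex $o$ and one face $\phi$. For each edge $e$ of the bipartite graph, add a sphere carrying a digon. Call its vertices $o_e,o'_e$ and its faces $\phi_e,\phi_e'$, and label its edges $D+C$ and $D-C$. Attach tubes as follows.

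* Join every $o'_e$ to $o$ by a black tube.
* For each $i\in I$, join the vertices $o_e$ with $e\ni i$ in a path of black tubes.
* For each $j\in J$, with incident edges $e_1,\dots,e_d$, use white tubes to join $\phi$ to $\phi_{e_1}$, each $\phi'_{e_r}$ to $\phi_{e_{r+1}}$, and $\phi'_{e_d}$ to $\phi$.

In each digon, the two mixed choices both give one black disc and one white disc. They have opposite signs, so they cancel. Choosing $D$ twice gives two black discs and a white annulus. Choosing $C$ twice gives a black annulus and two white discs, with sign $-1$. Let $M$ be the set of digons where $C$ is chosen twice.

A colour is connected and has genus zero exactly when its tubes form a tree on these planar pieces. For black, this says that the path at each $i$ is joined to $o$ exactly once. For white, it says that the ring at each $j$ is broken exactly once. Both conditions hold exactly when $M$ is a perfect matching.

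The value of the instance is therefore $(-1)^nc^{\gamma/2}$ times the number of perfect matchings, which is hard to compute by [Va]. ∎

## 6. Proof of Theorem 1

### 6.1 Algorithms

**(E1).** If $q=t=1$, then (3) equals $v^{|V|-1}S(G;x,y)$, which is easy by [JVW]. The case $p=t=1$ is dual.

**(E2).** If $p=q=1$, then $(t,v)$ is $(2,-1)$ or $(-2,1)$, and (3) is easy by Theorem 2.

If $(p,q,t)=(2,2,1)$, then $v=-1$. This is Las Vergnas's point [LV2], and we give a short proof. Assign elements of $\mathbb F_2$ to all vertices and faces. Let $\lambda_e$ be the sum of the values at the two ends of $e$, and $\mu_e$ the sum on its two sides. Then
$$\sum_A(-1)^{|A|}2^{k+k^*}=\sum_{\text{assignments}}\ \prod_e\big(\mathbb 1[\mu_e=0]-\mathbb 1[\lambda_e=0]\big).$$
The factor at $e$ is $(-1)^{\mu_e}$ if $\lambda_e+\mu_e=1$, and zero otherwise. We are summing a character over an affine space, which Gaussian elimination does in polynomial time.

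**(E3).** If $\alpha=0$, the value is $\beta^\gamma$ times the number of spanning trees. The case $\beta=0$ is dual.

**(E4).** The value is zero unless $G$ is plane, and then [Ve] applies.

**(O1).** On an orientable surface $s$ is even, so the sign of $\alpha$ is irrelevant.

**(O2).** Here $\mathcal K$ is a nonzero multiple of $\sum_{A:\,f=1}(\alpha/\beta)^{|A|}$. Since $U^n=D+nC$, Lemma 3 makes every $D+zC$ available. So all points of (O2) are equivalent to counting quasi-trees, on either class of inputs. They are easy on orientable inputs by [MMN], and hard in general by [W].

### 6.2 Hardness on orientable ribbon graphs

Suppose the problem is not hard on orientable ribbon graphs. We show that the point satisfies one of (E1)–(E4), (O1), (O2).

By Vertigan's theorem, $(x,y)\in\mathcal V$. If $a=b=c=0$, we have (E4). At P1, P2 and P3 we have $t^2=1$ and $(x,y)\in\mathcal J$, and $(p,q)$ is $(1,1)$, $(1,2)$ and $(2,1)$, respectively. These points and their duals satisfy (E1) or (O1).

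At all other points, Lemma 8 makes the substitutions of Lemma 7 and their duals available.

**Case $c=0$.** By duality, assume $b\ne0$. Lemma 7(b) computes $S(G;x,0)$ for plane $G$. So $(x,0)\in\mathcal V$, which gives $x=0$ and hence $y=0$. This is (E3) or (O2).

**Case $c\ne0$ and $ab=0$.** By duality, assume $a=0$. Lemma 7(a) computes $S(G;x,0)$ for plane $G$, so again $x=y=0$. The dual substitution computes $S(G;0,b/c)$ for plane $G$, so $b=0$. This contradicts Lemma 9.

**Case $abc\ne0$.** Every connected graph has an orientable cellular embedding. So Lemma 7(a) and its dual give
$$(x,a/c)\in\mathcal J\quad\text{and}\quad(y,b/c)\in\mathcal J.\tag{11}$$
Since $a/c$ and $b/c$ are nonzero, it follows that $p,q\in\{1,2,3,4\}$.

By (3), Lemma 7(c) computes $\sum_Av^{|A|}t^f$ on all orientable ribbon graphs. Proposition 5 then gives $t^2\in\{1,4\}$. Moreover, $pqt^2=xy\le4$. Three possibilities remain.

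* If $t^2=4$, then $p=q=1$ and $x=y=-2$. This is (E2).
* If $t^2=1$ and $q=1$, then $a/c=c/b=y$. So (11) gives $(x,y)\in\mathcal J$, and we have (E1) or (O1). The case $p=1$ is dual.
* If $t^2=1$ and $p,q>1$, then $p=q=2$ and $x=y=-2$. This is (E2) or (O1).

### 6.3 Hardness of (O1) on general ribbon graphs

Here $t=-1$. By Proposition 5, it suffices to compute $\sum_Av^{|A|}(-1)^f$ on all ribbon graphs. When $D$ and $C$ are available, Lemma 7(c) does this. By Lemma 8 and duality, only three points remain.

At P1 we have $p=q=1$, so (3) is already the required sum.

At P2 we have $p=1$, and $D$ is available because $y\ne-1$. Lemma 7(b) sets $q=1$ without changing $p$, $t$ or $v$.

At P3, $D$ is again available. Since $t=-1$, we may rescale so that $(\alpha,\beta,c)=(2,1,-2)$. The twisted half-gadget gives
$$U(D+X)=D+3C+X .$$
By (10), its series eigenvalues are $3,4,2,4,3$. So $C$ is available, and Lemma 7(c) applies. This completes the proof of Theorem 1. ∎

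## References

[A] R. Askanazi, S. Chmutov, C. Estill, J. Michel, P. Stollenwerk, Polynomial invariants of graphs on surfaces, *Quantum Topol.* 4 (2013).

[BH] M. Bläser, C. Hoffmann, On the complexity of the interlace polynomial, arXiv:0707.4565.

[BR] B. Bollobás, O. Riordan, A polynomial of graphs on surfaces, *Math. Ann.* 323 (2002).

[Bu] C. Butler, A quasi-tree expansion of the Krushkal polynomial, *Adv. Appl. Math.* 94 (2018).

[CFX] J.-Y. Cai, Z. Fu, M. Xia, Complexity classification of the six-vertex model, *Inform. and Comput.* 259 (2018); arXiv:1702.02863.

[EM] J. Ellis-Monaghan, I. Moffatt, Twisted duality for embedded graphs, *Trans. Amer. Math. Soc.* 364 (2012).

[J] F. Jaeger, On transition polynomials of 4-regular graphs, in *Cycles and Rays*, Kluwer, 1990.

[JVW] F. Jaeger, D. Vertigan, D. Welsh, On the computational complexity of the Jones and Tutte polynomials, *Math. Proc. Cambridge Philos. Soc.* 108 (1990).

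[K] V. Krushkal, Graphs, links, and duality on surfaces, *Combin. Probab. Comput.* 20 (2011).

[LV1] M. Las Vergnas, On the Tutte polynomial of a morphism of matroids, *Ann. Discrete Math.* 8 (1980).

[LV2] M. Las Vergnas, The Tutte polynomial of a morphism of matroids 4. Computational complexity, *Port. Math.* 64 (2007).

[MMN] C. Merino, I. Moffatt, S. Noble, The critical group of a combinatorial map, *Combinatorial Theory* (2025).

[MR] C. Moore, A. Russell, Circuit partitions and #P-complete products of inner products, arXiv:1001.2314.

[MT] I. Moffatt, M. Thompson, Tensor product formulas for the Bollobás–Riordan and Krushkal polynomials, *Electron. J. Combin.* 33(2) (2026), P2.19.

[Va] L. Valiant, The complexity of computing the permanent, *Theoret. Comput. Sci.* 8 (1979).

[Ve] D. Vertigan, The computational complexity of Tutte invariants for planar graphs, *SIAM J. Comput.* 35 (2005).

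[W] W. Whistler, Counting spanning quasi-trees of ribbon graphs: determinants and #P-completeness, arXiv:2607.19713.
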